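# A counting proof of the critical threshold bound for simple games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hof, Kern, Kurz and Paulusma proved that a simple game on $n$ players has critical threshold value $\alpha\le 2n/7$. Pashkovich improved this to $n/4$ by convex optimization. We prove both bounds with one double count and one exchange, using no matching theory, convexity or duality. Changing the score in the proof gives the exact bound $\lfloor n^2/4\rfloor/n$ conjectured by Freixas and Kurz. A separate short argument proves their conjecture that $\alpha=O(\sqrt n)$ for complete simple games.

## 1. Introduction

A *simple game* on a set $N$ of $n$ players declares each coalition $S\subseteq N$ *winning* or *losing*. The empty set is losing, $N$ is winning, and subsets of losing coalitions are losing. For $p\in\mathbb R^N$ write $p(S)=\sum_{i\in S}p_i$. The *critical threshold value* is

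$$
\alpha=\min\Big\{\max_{L\text{ losing}}p(L)\ :\ p\ge0,\ \ p(W)\ge1\text{ for all winning }W\Big\}.
$$

By scaling, this equals $\min_p\max_{W,L}p(L)/p(W)$. In particular, if some nonnegative weights give every winning coalition weight at least $q>0$ and every losing coalition weight at most $b$, then $\alpha\le b/q$.

### Previous results

Gvozdeva, Hemaspaandra and Slinko [4] introduced the parameter. Freixas and Kurz [3] proved the upper bound $n/3$. They also found games attaining $\lfloor n^2/4\rfloor/n$ and conjectured that this is the maximum. (These two papers use $\max(\alpha,1)$, which does not change the maximum for $n\ge4$.)

Hof, Kern, Kurz and Paulusma [6] proved $\alpha\le 2n/7$ for all simple games. They proved $\alpha\le n/4$ when all minimal winning coalitions have size 3, and when none does. Their main tools are the Gallai–Edmonds theorem and a decomposition of bipartite graphs. They credit Hof [5] with the bound $(n^2-1)/(4n)$ when $n$ is odd and all minimal winning coalitions have size 2.

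Pashkovich [8] proved $\alpha\le n/4$ for all simple games; see also the joint paper [7]. To my knowledge, this is both the best general bound and the simplest proof previously known.

For complete simple games, defined in Section 5, Freixas and Kurz gave examples with $\alpha=\Omega(\sqrt n)$ and conjectured that $\alpha=O(\sqrt n)$. The best previous upper bound I know is $\sqrt n\ln n$ [6, 7].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It is self-contained and gives $\alpha\le n/4$ for every simple game. It therefore covers the $2n/7$ theorem of [6] and both special cases. It also produces integer weights, with a bound that is best possible for every odd quota and even $n$.

Two further results appear to be new. Neither is needed for the main proof.

- The maximum of $\alpha$ over $n$-player games is exactly $\lfloor n^2/4\rfloor/n$ (Theorem 2). This improves on [7, 8] for odd $n$.
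- Complete simple games satisfy $\alpha\le\sqrt{2n}-1$ (Theorem 3).

## 2. The proof

**Theorem 1.** *For every simple game and every integer $q\ge1$, there are weights $w_i\in\{0,1,\dots,q\}$ such that every winning coalition weighs at least $q$ and every losing coalition weighs at most $(q+1)n/4$.*

*Proof.* Choose losing coalitions $L_0,\dots,L_q$, with repetitions allowed, that maximize

$$
\Phi=\sum_{j<k}|L_j\cup L_k| .
$$

A player who lies in $c$ of them is counted $c(q+1-c)\le(q+1)^2/4$ times in $\sum_j\sum_k|L_j\setminus L_k|$. So one of the $q+1$ inner sums is at most $(q+1)n/4$. Renumber so that it is the one with $j=0$.

Let $w_i$ be the number of coalitions among $L_1,\dots,L_q$ that omit player $i$. Then

$$
w(S)=\sum_{k=1}^q|S\setminus L_k|\qquad\text{for all }S\subseteq N. \tag{1}
$$

A winning coalition $W$ is contained in no $L_k$, so $w(W)\ge q$.

Since $|S\cup L_k|=|S\setminus L_k|+|L_k|$, replacing $L_0$ by a losing coalition $L$ changes $\Phi$ by $w(L)-w(L_0)$. By maximality, $w(L)\le w(L_0)\le(q+1)n/4$. ∎

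Taking $q=7$ gives $\alpha\le 2n/7$, the theorem of [6]. Since $\alpha\le(1+1/q)\,n/4$ holds for every $q$, we also have

$$
\alpha\le n/4 .
$$

## 3. Comparison with the earlier proofs

Unlike the proof in [6], this argument needs no structure theorem and no case distinction by coalition size.

Pashkovich's proof [8], which he credits as inspired by work of Abdi, Cornuéjols and Lee, is already short. It has four steps.

1. The polyhedron $Q=\{x\ge0: x(W)\ge1\text{ for all winning }W\}$ has a point $p$ of least Euclidean norm.
2. This point satisfies $\langle p,x\rangle\ge\langle p,p\rangle$ for all $x\in Q$.
3. If $L$ is losing, then $N\setminus L$ meets every winning coalition, so its indicator vector lies in $Q$.
4. Hence $p(L)\le\sum_i p_i(1-p_i)\le n/4$.

Steps 1 and 2 are the projection theorem for closed convex sets. Step 1 rests on compactness. Step 2, left as an exercise in [7, 8], rests on convexity and a first-order perturbation.

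Section 2 keeps the elementary observations in steps 3 and 4. It replaces the projection theorem by two facts: a nonempty finite set of numbers has a maximum, and some term of a sum is at most the average. Nothing is quoted or left as an exercise. The bound $2n/7$ needs only eight losing coalitions, and the only limit needed for $n/4$ is $1/q\to0$.

The two arguments are related. If $b_i$ of the coalitions $L_0,\dots,L_q$ omit player $i$, then maximizing $\Phi$ means minimizing $\sum_i b_i(b_i-1)$. This is a squared norm with its diagonal terms removed. Removing them makes the score affine in the indicator vector of each single coalition. One exchange then gives the required inequality exactly, with no second-order term to eliminate. The double count is the one behind Plotkin's bound for codes [9].

**Sharpness.** Split $N$ into nonempty parts $A$ and $B$, and let a coalition win exactly when it meets both. Both parts are losing. Suppose all winning coalitions weigh at least $q$, and let $x$ and $y$ be the least weights in $A$ and $B$. Then

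$$
x+y\ge q,\qquad w(A)\ge|A|x,\qquad w(B)\ge|B|y. \tag{2}
$$

If $|A|=|B|=n/2$, the weights are integers and $q$ is odd, then $\max(x,y)\ge(q+1)/2$. So $A$ or $B$ weighs at least $(q+1)n/4$. Thus Theorem 1 is best possible for every odd $q$ and even $n$.

## 4. The exact bound

The same exchange, applied to a different score, bounds the weight of each losing coalition in terms of its size.

The score is that of Thiele's proportional approval voting, with the players as voters and the losing coalitions as candidates. The swap estimate below is known in that setting [2, 10]. Its continuous counterpart is the average fair share property of the Nash product rule [1]. What is new here is its use, through the weights (1), to bound $\alpha$.

**Theorem 2.** *For every simple game and every integer $q\ge1$, there are weights $w_i\in\{0,1,\dots,q\}$ such that $w(W)\ge q$ for every winning $W$, and*

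$$
w(L)\le(q+1)\,\frac{|L|\,(n-|L|)}{n}\qquad\text{for every losing }L.
$$

*The maximum of $\alpha$ over simple games on $n$ players is $\lfloor n^2/4\rfloor/n$.*

*Proof.* Give a list of coalitions the score

$$
\sum_{i\in N}\Big(1+\frac12+\dots+\frac1{c_i}\Big),
$$

where $c_i$ is the number of entries containing $i$. A player with $c_i=0$ contributes $0$. Choose a list $L_0,\dots,L_q$ of losing coalitions, with repetitions allowed, of maximum score.

Deleting $L_j$ lowers the score by $\sum_{i\in L_j}1/c_i$. Each player contributes at most $1$ to the total of these $q+1$ losses. So we may renumber to make the loss for $L_0$ at most $n/(q+1)$.

Define $w$ by (1). As before, $w(W)\ge q$ for every winning $W$.

Player $i$ lies in $q-w_i$ of the coalitions $L_1,\dots,L_q$. By maximality, adding a losing coalition $L$ to this shorter list gains no more than putting $L_0$ back. That is,

$$
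\sum_{i\in L}\frac1{q+1-w_i}\le\frac n{q+1}.
$$

By the Cauchy–Schwarz inequality,

$$
|L|^2\le\Big(\sum_{i\in L}\frac1{q+1-w_i}\Big)\Big(\sum_{i\in L}(q+1-w_i)\Big)\le\frac n{q+1}\Big((q+1)|L|-w(L)\Big).
$$

This rearranges to the stated bound on $w(L)$.

Since $|L|(n-|L|)\le\lfloor n^2/4\rfloor$, we get $\alpha\le(1+1/q)\lfloor n^2/4\rfloor/n$ for every $q$. Hence $\alpha\le\lfloor n^2/4\rfloor/n$.

The matching lower bound is due to [3]; we include a proof. It is trivial for $n=1$. For $n\ge2$, take the game from Section 3 with $|A|=\lfloor n/2\rfloor$ and $|B|=\lceil n/2\rceil$. Applying (2) with $q=1$ to optimal real weights gives

$$
1\le x+y\le\frac{\alpha}{|A|}+\frac{\alpha}{|B|}.
$$

So $\alpha\ge|A||B|/n=\lfloor n^2/4\rfloor/n$. ∎

## 5. Complete simple games

A simple game is *complete* if its players can be numbered $1,\dots,n$ so that a winning coalition stays winning whenever a member $j$ is replaced by a nonmember $i<j$.

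The numbers $s_i$ and observation (3) below come from [6], where the weights are based on $1/s_i$. A different choice of weights removes the logarithm.

**Theorem 3.** *Every complete simple game satisfies $\alpha\le\sqrt{2n}-1$.*

*Proof.* Let $s_i$ be the least size of a winning subset of $\{i,\dots,n\}$, with $s_i=\infty$ if there is none. We first show:

$$
\text{if $i$ is the $r$-th smallest member of a losing coalition $L$, then } s_i\ge r+1. \tag{3}
$$

Let $R=L\cap\{1,\dots,i\}$, so $|R|=r$. Suppose that $W\subseteq\{i,\dots,n\}$ is winning and $|W|\le r$. Every member of $W\setminus R$ exceeds $i$, and $|W\setminus R|\le|R\setminus W|$. Replace the members of $W\setminus R$, one at a time, by distinct members of $R\setminus W$. The result is a winning subset of $L$, a contradiction. This proves (3).

Now put $t=\lceil\sqrt{2n}\,\rceil$ and

$$
w_i=1+\max(t-s_i,\,0).
$$

A winning coalition $W$ with smallest member $i$ has $|W|\ge s_i$. So $w(W)\ge|W|+t-s_i\ge t$.

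A losing coalition $L$ has at most $n-1$ members. So (3) gives

$$
w(L)\le n-1+\sum_{r\ge1}\max(t-1-r,\,0)=n-1+\frac{(t-1)(t-2)}2=n+\frac{t(t-3)}2 .
$$

Since $\sqrt{2n}\le t\le\sqrt{2n}+1$, we conclude that

$$
\alpha\le\frac nt+\frac{t-3}2\le\frac{\sqrt{2n}}2+\frac{\sqrt{2n}-2}2=\sqrt{2n}-1. \qquad\blacksquare
$$

Together with the lower bound in [3], this shows that the maximum of $\alpha$ over complete simple games on $n$ players is $\Theta(\sqrt n)$.
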